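\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\X}{\mathcal X}

\title{The conjugate prior for hierarchical log-linear models:\\ its induced distribution and its characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Massam (2006) proposed the Diaconis--Ylvisaker conjugate prior as the extension of the hyper Dirichlet to all hierarchical log-linear models. They gave a formula for the prior it induces on the cell probabilities and pointed out its strong hyper Markov property. We sharpen both results. First, we find the exact induced density for every hierarchical model and every choice of free cells. The earlier formula is only one of two branches whenever the graph of the model is incomplete. Exchanging one free cell gives a one-to-one rational parametrization, and a single formula valid for every model. Second, we determine the strong hyper Markov priors on every hierarchical model. No density is assumed, only that the marginal tables of the generators satisfy no polynomial relation. In particular, among such priors for a connected graph, the strong hyper Markov property characterizes the conjugate prior if and only if no prime component is complete.

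\medskip
\noindent Keywords: hierarchical log-linear models, conjugate prior, hyper Dirichlet, strong hyper Markov property, parameter independence, characterization.

\medskip
\noindent AMS 2020 Subject classifications. Primary 62H17, 62E10; Secondary 62F15, 62E15.
\end{abstract}

\section{Introduction}

A sample is cross-classified by a finite set $V$ of categorical variables. The cell counts are multinomial, and the table $p$ of cell probabilities belongs to a hierarchical log-linear model with parameter $\theta$. Graphical models, decomposable or not, are the main examples. We ask two questions about the standard conjugate prior on $\theta$. What distribution does it give to $p$? And how far do its independence properties single it out?

For a decomposable graph the conjugate prior is the hyper Dirichlet of Dawid and Lauritzen (1993). It is strong hyper Markov: marginal and conditional parameters are independent, so that inference can be done locally. Liu and Massam (2006) took the prior of Diaconis and Ylvisaker (1979) as its extension to all hierarchical models. Their Theorems 4.1 and 4.2 express the induced prior on a set of free cell probabilities as a Dirichlet kernel divided by a factor $K$; see also the published version, Massam, Liu and Dobra (2009). The derivation supposes that the free cell probabilities determine $\theta$. However, $K$ can change sign, as it does in Example 3.1 of the published version. Cai, Recke and Yahl (2023) have since shown that in a log-linear model such a set of cell probabilities may have either one or two completions.

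The second question has been studied for saturated and decomposable models. Geiger and Heckerman (1997) characterized the Dirichlet, among laws with a positive density, by global and local parameter independence. Global independence is the strong hyper Markov property. Massam and Weso{\l}owski (2016) characterized the hyper Dirichlet by the same two properties, using moments in place of a density. Geiger and Heckerman (1995, 1997) also described the positive densities on $2\times2$ tables that have global independence alone. Rusakov and Geiger (2001) did so for general saturated tables, and showed that local independence cannot be dropped there. We know of no characterization of this kind for a nondecomposable model.

The aim of this paper is to answer both questions for all hierarchical models. We obtain the induced density for every choice of free cells (Theorem \ref{induced}), decide exactly when the formula of Liu and Massam holds (Corollary \ref{baseline}), and give a replacement that always holds (Theorem \ref{global}). We then prove a converse to the strong hyper Markov property (Theorem \ref{main}). On a connected model, a nondegenerate strong hyper Markov prior has the conjugate form except in the highest-order interactions of certain generators, which we call exposed. Many nondecomposable models, such as cycles and grids, have no exposed generator. For these, in contrast with every decomposable model, global independence alone forces the prior to be conjugate.

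In \S2 we fix the notation and separate marginal from conditional parameters. In \S3 we recall the conjugate prior and factorize it. The induced prior is derived in \S4 and the characterization in \S5. Three lemmas are proved in the Appendix.

\section{The log-linear model}

\subsection{The parametrization}

The variable $X_\gamma$, $\gamma\in V$, takes its values in a finite set $\I_\gamma=\{0,1,\ldots\}$ with at least two levels. Put $\I_A=\prod_{\gamma\in A}\I_\gamma$ and $\I=\I_V$, and let $\I_A^*$ be the set of cells of $\I_A$ with no zero coordinate. We write $S(i)=\{\gamma:i_\gamma\neq0\}$. The $A$-marginal of a table $n$ is $n^A$. The $D$-interaction of a function $g$ of the cells is
\begin{equation}\label{inter}
[g]_D(i_D)=\sum_{F\subseteq D}(-1)^{|D\setminus F|}g(i_F,0).
\end{equation}
It is zero unless $i_D\in\I_D^*$, and it is identically zero if $g$ does not depend on some variable of $D$. M\"obius inversion gives $g(i)=\sum_D[g]_D(i_D)$.

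Let $\D$ be a family of nonempty subsets of $V$ that contains the singletons and is closed under taking nonempty subsets. Put $\D_0=\D\cup\{\emptyset\}$. The maximal members of $\D$ are the \emph{generators}. Let $\cL$ be the space spanned by the functions of $i_D$, $D\in\D$. The hierarchical model consists of the positive probability tables $p$ with $\log p\in\cL$. Its parameter is
\[
\theta=(\theta_D,\ D\in\D)\in\R^d,\qquad \theta_D=[\log p]_D\in\R^{\I_D^*},
\]
so that $\log p(i)=\log p(0)+\sum_{D\in\D}\theta_D(i_D)$ and $\dim\cL=d+1$. We write $\Theta_A$ for the coordinate subspace of $\R^d$ formed by the blocks $D\subseteq A$.

The graph $G$ of the model has as edges the two-element sets in $\D$. The model is graphical if $\D$ contains every nonempty complete set of $G$. The connected components of $G$ are $V_1,\ldots,V_k$. For $B\subseteq V$, we let $\partial B$ be the set of vertices outside $B$ with a neighbour in $B$.

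\subsection{Marginal and conditional parameters}

Let $p^{|A}(i)=p(i)/p^A(i_A)$ be the table of conditional probabilities given $X_A$. Following Asmussen and Edwards (1983), call a nonempty set $A$ \emph{collapsible} if $\partial B\in\D_0$ for every connected component $B$ of $V\setminus A$. Every $A\in\D$ is collapsible. For collapsible $A$, split $\theta$ into
\[
\xi=(\theta_D,\ D\subseteq A)\in\Theta_A,\qquad \zeta=(\theta_D,\ D\not\subseteq A),
\]
and define
\begin{equation}\label{Z}
Z(i_A;\zeta)=\sum_{i_{V\setminus A}}\exp\sum_{D\in\D,\,D\not\subseteq A}\theta_D(i_D),\qquad
f^A_D(\zeta)=[\log Z(\cdot\,;\zeta)]_D\quad(\emptyset\ne D\subseteq A).
\end{equation}

\begin{lemma}\label{shear}
Let $A$ be collapsible. Then $f^A_D=0$ unless $D\subseteq\partial B$ for some component $B$ of $V\setminus A$. In particular $f^A(\zeta)\in\Theta_A$. The log-linear parameter of $p^A$ is
\begin{equation}\label{eta}
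\eta=\xi+f^A(\zeta),
\end{equation}
and $p^{|A}$ and $\zeta$ determine each other.
\end{lemma}

\begin{proof}
A set $D\in\D$ not contained in $A$ meets exactly one component $B$, and $D\subseteq B\cup\partial B$. Hence $Z$ is a product over $B$ of functions of $i_{\partial B}$, which proves the first claim. Formula (\ref{eta}) follows from $p^A(i_A)\propto Z(i_A;\zeta)\exp\sum_{D\subseteq A}\theta_D(i_D)$. The same identity shows that $p^{|A}$ depends only on $\zeta$. Finally $[\log p^{|A}]_D=\theta_D$ for $D\not\subseteq A$.
\end{proof}

\begin{definition}
A generator $C$ is \emph{enclosed} if $\partial B=C$ for some connected component $B$ of $V\setminus C$. Otherwise it is \emph{exposed}. The set of exposed generators is denoted by $\X$.
\end{definition}

Marginalization leaves the highest-order interaction of an exposed generator unchanged. The shifts it produces in that of an enclosed generator span every direction.

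\begin{lemma}\label{dichotomy}
Let $C$ be a generator.
\begin{enumerate}
\item[(i)] If $C$ is exposed, then $f^A_C=0$ for every collapsible $A\supseteq C$.
\item[(ii)] If $C$ is enclosed, then the vectors $f^C_C(\zeta)$ span $\R^{\I_C^*}$ as $\zeta$ varies.
\end{enumerate}
\end{lemma}

The proof is in the Appendix.

\subsection{Examples}\label{examples}

In a graphical model, a clique $C$ is exposed if and only if it is a prime component of $G$. Indeed, if $C$ is exposed, any larger set $P$ meets a component $B$ of $V\setminus C$. The complete set $\partial B$ then separates $P\cap B$ from $C\setminus\partial B\neq\emptyset$, so $P$ is not prime. Conversely, the prime components can be arranged in a junction tree (Leimer, 1993). If $C$ is one of them, each $\partial B$ therefore lies in the intersection of $C$ with another one, and so is not all of $C$.

Thus every clique of a decomposable graph is exposed. No generator is exposed in a cycle of length at least four, or in a rectangular grid with at least two rows and two columns. The same holds for the model with all interactions of at most $r$ variables, $2\le r<|V|$.

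\section{The conjugate prior for the log-linear parameter}

The conjugate prior with hyperparameters $s=(s_D,\ D\in\D)\in\R^d$ and $\alpha\in\R$ is
\begin{equation}\label{DY}
\pi(d\theta\mid s,\alpha)=I(s,\alpha)^{-1}e^{\langle s,\theta\rangle}p(0)^{\alpha}\,d\theta .
\end{equation}
It is proper if and only if there is a positive table $a$ with total $\alpha$ such that $s_D(i_D)=a^D(i_D)$ for all $D\in\D$ and $i_D\in\I_D^*$ (Diaconis and Ylvisaker, 1979, Theorem 1; Liu and Massam, 2006, Lemma 3.1). Its density is then $I(s,\alpha)^{-1}\prod_ip(i)^{a(i)}$. In the saturated model this says that $p$ is Dirichlet with parameter $a$. All priors below are proper.

To cover disconnected graphs, we allow one exponent per component. For arbitrary $s\in\R^d$ and $\alpha_1,\ldots,\alpha_k\in\R$, put
\begin{equation}\label{w}
w(\theta)=e^{\langle s,\theta\rangle}\prod_{l=1}^kp^{V_l}(0)^{\alpha_l}.
\end{equation}
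The vectors $X_{V_l}$ are independent under $p$, so this is the kernel of (\ref{DY}) when all the $\alpha_l$ equal $\alpha$.

\begin{lemma}\label{factor}
Let $\pi$ be a prior and put $\lambda=w^{-1}\pi$.
\begin{enumerate}
\item[(i)] For collapsible $A$, the tables $p^A$ and $p^{|A}$ are independent if and only if $\lambda$ is a product measure $\mu(d\eta)\otimes\kappa(d\zeta)$ in the coordinates $(\eta,\zeta)$. The laws of $\eta$ and $\zeta$ then have continuous positive densities with respect to $\mu$ and $\kappa$.
\item[(ii)] Suppose this independence holds for some $A\in\D$, $A\subseteq V_l$. Suppose also that a positive table $a$ on $\I_A$ has total $\alpha_l$ and satisfies $a^D=s_D$ on $\I_D^*$ for all nonempty $D\subseteq A$. Then $p^A$ is Dirichlet with parameter $a$ if and only if $\lambda$ is invariant under translation by $\Theta_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eta}), $\langle s,\theta\rangle-\langle s,\eta\rangle$ is a function of $\zeta$. So is $p^{V_l}(0)/p^{A\cap V_l}(0)$, which is the conditional probability of $X_{V_l}=0$ given $X_A=0$. Therefore
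\[
w(\theta)=w_A(\eta)\,\tilde w_A(\zeta),\qquad w_A(\eta)=e^{\langle s,\eta\rangle}\prod_lp^{A\cap V_l}(0)^{\alpha_l},
\]
with both factors continuous and positive. With Lemma \ref{shear} this gives (i).

In (ii), $w_A(\eta)\,d\eta$ is proportional to the Dirichlet law with parameter $a$. So $p^A$ has this law exactly when $\mu$ is a multiple of Lebesgue measure. Adding $u\in\Theta_A$ to $\theta$ sends $(\eta,\zeta)$ to $(\eta+u,\zeta)$, and (ii) follows.
\end{proof}

\section{The induced prior on the cell probabilities}

\subsection{An arbitrary choice of free cells}

Let $Q$ be a set of $d$ cells and $q=(p(j),\ j\in Q)$. If the restriction map $\cL\to\R^Q$ is not onto, then $\log q$ lies in a fixed hyperplane and $q$ has no density. Otherwise we can add a cell $o$ so that, with $J=Q\cup\{o\}$, the restriction map $\cL\to\R^J$ is bijective. We assume this from now on.

For $j\in J$, let $e_j\in\cL$ be equal to $1$ at $j$ and to $0$ on the rest of $J$. Then
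\begin{equation}\label{lagrange}
\sum_{j\in J}e_j=1,\qquad p(i)=\prod_{j\in J}p(j)^{e_j(i)},\qquad
\prod_{i\in\I}p(i)^{a(i)}=\prod_{j\in J}p(j)^{\beta_j},
\end{equation}
where $\beta_j=\sum_ia(i)e_j(i)$ depends only on $(s,\alpha)$. The vector $z=(\log\{p(j)/p(o)\},\ j\in Q)$ is an invertible linear function of $\theta$. Let $\Delta$ be the absolute value of its determinant.

\begin{lemma}\label{jacobian}
The Jacobian of $\theta\mapsto q$ has absolute value $\Delta\,\big|\sum_ie_o(i)p(i)\big|\prod_{j\in Q}q_j$.
\end{lemma}

\begin{proof}
Put $m_j=\sum_ie_j(i)p(i)$. By (\ref{lagrange}), $p(o)^{-1}=\sum_i\exp\sum_{j\in Q}e_j(i)z_j$, so $\partial\log p(o)/\partial z_j=-m_j$. Since $\log q_j=z_j+\log p(o)$, the matrix $\partial\log q/\partial z$ is $\mathrm{Id}-\mathbf 1m_Q^t$. Its determinant is $1-\sum_{j\in Q}m_j=m_o$.
\end{proof}

For $q\in(0,\infty)^Q$ and $t>0$, define
\[
F_q(t)=\sum_{i\in\I}t^{e_o(i)}\prod_{j\in Q}q_j^{e_j(i)} .
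\]

\begin{theorem}\label{induced}
Under the conjugate prior (\ref{DY}), the vector $q$ has the density
\begin{equation}\label{density}
\frac{1}{\Delta\,I(s,\alpha)}\prod_{j\in Q}q_j^{\beta_j-1}\sum_{t>0:\,F_q(t)=1}\frac{t^{\beta_o-1}}{|F_q'(t)|}.
\end{equation}
\begin{enumerate}
\item[(i)] If $e_o\geq0$, then $\theta\mapsto q$ is a diffeomorphism onto $\{q>0:F_q(0+)<1\}$, and the sum has one term there.
\item[(ii)] Otherwise the set $\{q>0:\min_tF_q(t)<1\}$ has probability one. On it the sum has two terms, and $F_q'$ has opposite signs at the two roots.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{lagrange}), the tables of the model with given $q$ correspond one-to-one to the roots $t=p(o)$ of $F_q(t)=1$. At such a root, $tF_q'(t)=\sum_ie_o(i)p(i)=m_o$.

The function $m_o$ is analytic in $\theta$. It is not constant, because its derivative in the direction $e_o\in\cL$ is the variance of $e_o$ under $p$, which is positive. The critical set $\{m_o=0\}$ is therefore Lebesgue null. Off this set, the change of variables formula, summed over preimages, gives (\ref{density}) by (\ref{lagrange}) and Lemma \ref{jacobian}.

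Recall that $e_o(o)=1$. If $e_o\ge0$, then $F_q'>0$ and $F_q(\infty)=\infty$, which gives (i). If $e_o$ takes a negative value, then $u\mapsto F_q(e^u)$ is strictly convex and tends to infinity at both ends. It takes the value $1$ twice if its minimum is below $1$. If its minimum equals $1$, the corresponding $\theta$ is critical. This gives (ii).
\end{proof}

The alternative between one and two preimages, and the equation of the critical set, are due to Cai, Recke and Yahl (2023, \S4). Theorem \ref{induced} adds the distribution.

\subsection{The baseline choice of free cells}

Take $J=J_0=\{j\in\I:S(j)\in\D_0\}$. Substituting (\ref{inter}) in $g=\sum_{D\in\D_0}[g]_D$ gives
\begin{equation}\label{ej}
e_j(i)=1\{i_{S(j)}=j_{S(j)}\}\sum_{D\in\D_0:\ S(j)\subseteq D\subseteq S(i)}(-1)^{|D\setminus S(j)|}.
\end{equation}
With the convention $s_\emptyset=\alpha$, it follows that
\begin{equation}\label{beta}
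\beta_j=\sum_{D\in\D_0:\ D\supseteq S(j)}(-1)^{|D\setminus S(j)|}\sum_{i_D\in\I_D^*:\ i_{S(j)}=j_{S(j)}}s_D(i_D).
\end{equation}
For $o=0$ the map $\theta\mapsto z$ is unitriangular. Passing to another $o\in J_0$ changes $z$ by an integer matrix with integer inverse. Hence $\Delta=1$ for every $o\in J_0$.

Liu and Massam (2006) use $o=0$. In that case $e_0(i)=\epsilon(S(i))$, where
\[
\epsilon(H)=\sum_{D\in\D_0,\ D\subseteq H}(-1)^{|D|}
\]
is one minus the Euler characteristic of the simplicial complex induced by $\D$ on $H$. The formula of their Theorem 4.1 reads
\begin{equation}\label{LM}
\frac{K^{-1}}{I(s,\alpha)}\prod_{j\in J_0}p(j)^{\beta_j-1},\qquad K=\frac1{p(0)}\sum_i\epsilon(S(i))p(i)=F_q'(p(0)).
\end{equation}
(In their Theorem 4.2, $K$ is printed without the factor $1/p(0)$.)

\begin{cor}\label{baseline}
The vector $(p(j),\ j\in J_0\setminus\{0\})$ determines $p$ and has density (\ref{LM}) if and only if $\epsilon(H)\geq0$ for all $H\subseteq V$. This requires $G$ to be complete. Among graphical models it holds only for the saturated one.
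\end{cor}

\begin{proof}
Apply Theorem \ref{induced}. In case (ii), expression (\ref{LM}) is negative at the smaller root and is strictly less than (\ref{density}) at the larger one. A nonadjacent pair $H$ has $\epsilon(H)=-1$. In the saturated model $\epsilon(H)=0$ for all $H\neq\emptyset$.
\end{proof}

The condition does hold for some unsaturated models, such as the three-way table with no three-factor interaction. In the binary examples below, a cell $i$ is labelled by $S(i)$.

\begin{example}
Take two independent binary variables, with $s_1=s_2=1$ and $\alpha=2$. The success probabilities $x$ and $y$ are independent and uniform. The pair $(p_1,p_2)=(x(1-y),y(1-x))$ is unchanged by $(x,y)\mapsto(1-y,1-x)$. Its density is
\[
2\{(1-p_1-p_2)^2-4p_1p_2\}^{-1/2},\qquad \sqrt{p_1}+\sqrt{p_2}<1,
\]
whereas (\ref{LM}) integrates to $1/2$ on one branch and to $-1/2$ on the other.
\end{example}

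\subsection{A parametrization valid for every hierarchical model}

The second branch disappears if $p(0)$ is kept among the free probabilities and a cell of a generator is left out instead. Let $C$ be any generator, let $o$ be a cell with $S(o)=C$, and put $Q=J_0\setminus\{o\}$. Define the Laurent polynomials
\[
U(q)=\sum_{i:\,i_C\ne o_C}\ \prod_{j\in Q}q_j^{e_j(i)},\qquad
W(q)=\sum_{i:\,i_C=o_C}\ \prod_{j\in Q}q_j^{e_j(i)}.
\]

\begin{theorem}\label{global}
For every hierarchical model, $p\mapsto q$ is a diffeomorphism onto $\{q>0:U(q)<1\}$. Its inverse is rational, with $p(o)=(1-U(q))/W(q)$. The conjugate prior induces on this set the density
\begin{equation}\label{globaldensity}
\frac{1}{I(s,\alpha)}\ \frac{(1-U(q))^{s_C(o_C)-1}}{W(q)^{s_C(o_C)}}\ \prod_{j\in Q}q_j^{\beta_j-1},
\end{equation}
with $\beta_j$ as in (\ref{beta}).
\end{theorem}

\begin{proof}
Since $C$ is maximal, (\ref{ej}) and (\ref{beta}) give $e_o(i)=1\{i_C=o_C\}$ and $\beta_o=s_C(o_C)$. Thus $F_q(t)=U(q)+tW(q)$, and Theorem \ref{induced}(i) applies. The exponents (\ref{ej}) are integers, so the inverse is rational by (\ref{lagrange}).
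\end{proof}

In the saturated model $U=\sum_jq_j$ and $W=1$, so (\ref{globaldensity}) is the Dirichlet density.

\begin{example}
For the binary four-cycle with edges $12,23,34,14$, leave out the cell $12$. Then
\begin{align*}
U&=p_\emptyset+p_1+p_2+p_3+p_4+p_{23}+p_{34}+p_{14}+\frac{p_1p_3+p_2p_4}{p_\emptyset}+\frac{p_{23}p_{34}}{p_3}+\frac{p_{34}p_{14}}{p_4},\\
W&=1+\frac{p_{23}}{p_2}+\frac{p_{14}}{p_1}+\frac{p_\emptyset\,p_{23}p_{34}p_{14}}{p_1p_2p_3p_4}.
\end{align*}
\end{example}

\subsection{The marginal tables}

The hyper Dirichlet is specified through its clique marginals. The conjugate prior has a similar description.

\begin{prop}\label{marginals}
Let $G$ be connected. A prior is conjugate if and only if, for every generator $C$, the table $p^C$ is Dirichlet and independent of $p^{|C}$.
\end{prop}

\begin{proof}
For a conjugate prior, $\lambda$ is a multiple of Lebesgue measure, which the change of variables (\ref{eta}) preserves. So Lemma \ref{factor} applies.

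Conversely, summing cells of a Dirichlet table sums its parameters. The Dirichlet parameters of two overlapping generators therefore have the same margins on the intersection, and in particular the same total. Since $G$ is connected, they define a single pair $(s,\alpha)$. By Lemma \ref{factor}(ii), $\lambda$ is invariant under every $\Theta_C$. These spaces span $\R^d$, so $\lambda$ is a multiple of Lebesgue measure.
\end{proof}

\section{Properties that characterize the conjugate prior}

We now drop the assumption that any marginal table is Dirichlet.

\subsection{The strong hyper Markov property}

\begin{definition}
A prior is \emph{strong hyper Markov} if $p^A$ and $p^{|A}$ are independent for every $A\in\D$.
\end{definition}

For a graph, Dawid and Lauritzen (1993) ask for this independence whenever $A$ is the first member of a decomposition. This includes the improper decompositions $(A,V)$ with $A$ complete, which give the property its content for a saturated table. The first member of a decomposition is collapsible. Their condition therefore lies between (a) and (b) of Theorem \ref{main} below.

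\begin{definition}
A random probability table is \emph{nondegenerate} if every polynomial in its entries that vanishes almost surely vanishes on the whole simplex. A prior is nondegenerate if $p^C$ is nondegenerate for every generator $C$ with $|C|\geq2$.
\end{definition}

Marginals of a nondegenerate table are nondegenerate. The map $\theta\mapsto p^C$ is analytic and onto the open simplex. Hence a prior is nondegenerate if it has a nonzero absolutely continuous part, or if its support has an interior point. A nondegenerate prior may be purely atomic.

We need two lemmas, both proved in the Appendix. The first is the main step.

\begin{lemma}\label{twoway}
Let $(p_{ij})$ be a nondegenerate random probability table with positive entries and at least two rows and two columns. Let $r$ and $c$ be its vectors of row and column sums. Suppose that $r$ is independent of the array $(p_{ij}/r_i)$ and that $c$ is independent of the array $(p_{ij}/c_j)$. Then $r$ and $c$ are Dirichlet, and their parameters have the same total.
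\end{lemma}

For a nonzero Radon measure $\mu$ on a Euclidean space $E$, let $\Gamma(\mu)$ be the set of $u\in E$ such that the image of $\mu$ under $x\mapsto x+u$ equals $\chi(u)\mu$ for some $\chi(u)>0$.

\begin{lemma}\label{measure}
\begin{enumerate}
\item[(i)] $\Gamma(\mu)$ is a closed subgroup of $E$ and $\chi$ is continuous on it. If $\Gamma(\mu)=E$, then $\mu(dx)\propto e^{\langle v,x\rangle}dx$ for some $v$.
\item[(ii)] Let $\kappa$ be a nonzero Radon measure on a Euclidean space $E'$, let $h\in E'$, and let $g:E'\to E$ be continuous. If $\mu\otimes\kappa$ is invariant under $(x,y)\mapsto(x+g(y),y+h)$, then $g(y)\in\Gamma(\mu)$ for every $y$ in the support of $\kappa$.
\end{enumerate}
\end{lemma}

\subsection{The strong hyper Markov priors of a hierarchical model}

\begin{theorem}\label{main}
For a nondegenerate prior $\pi$ on any hierarchical model, the following are equivalent.
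\begin{enumerate}
\item[(a)] $\pi$ is strong hyper Markov.
\item[(b)] $p^A$ and $p^{|A}$ are independent for every collapsible $A$.
\item[(c)] For every $A\in\D$, the predictive distribution of $X_A$ given a table of counts $n$ depends on $n$ only through $n^A$.
\item[(d)] There are $s\in\R^d$, real numbers $\alpha_1,\ldots,\alpha_k$ and Radon measures $\nu_C$ on $\R^{\I_C^*}$, $C\in\X$, such that
\begin{equation}\label{form}
\pi(d\theta)\ \propto\ e^{\langle s,\theta\rangle}\prod_{l=1}^kp^{V_l}(0)^{\alpha_l}\ \prod_{C\in\X}\nu_C(d\theta_C)\prod_{D\in\D\setminus\X}d\theta_D .
\end{equation}
\end{enumerate}
The implications (d)$\Rightarrow$(b)$\Rightarrow$(a)$\Leftrightarrow$(c) hold for every prior.
\end{theorem}

\begin{proof}
(d)$\Rightarrow$(b)$\Rightarrow$(a). By Lemma \ref{dichotomy}(i), the change of variables (\ref{eta}) shifts only blocks that carry Lebesgue measure. So $w^{-1}\pi$ is still a product in the coordinates $(\eta,\zeta)$, and Lemma \ref{factor}(i) gives (b). Statement (a) is a special case of (b).

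\smallskip
(a)$\Leftrightarrow$(c). Write $p^n=\prod_ip(i)^{n(i)}$, and let $\E_n$ denote posterior expectation. The posterior law of $p^A$ has, with respect to its prior law, a density proportional to
\[
(p^A)^{n^A}g_n,\qquad g_n=\E\big[(p^{|A})^n\mid p^A\big].
\]
Under (a), $g_n$ is constant, and (c) follows.

Assume (c). For a table $m$ of nonnegative integers on $\I_A$ and $x\in\I_A$,
\[
\E_n\big[(p^A)^mp^A(x)\big]=\sum_{i:\,i_A=x}\E_n[p(i)]\ \E_{n+\delta_i}\big[(p^A)^m\big],
\]
where $\delta_i$ is a single count in cell $i$. By induction on the degree, all posterior moments of $p^A$ depend only on $n^A$, and hence so does its posterior law. The functions $g_n$ with a given margin $n^A$ are therefore proportional to each other. By the multinomial theorem, a positive linear combination of them equals $1$. So each $g_n$ is almost surely constant. Since $p^{|A}$ is bounded, this gives (a).

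\smallskip
It remains to prove (a)$\Rightarrow$(d). We use the standard fact that a Radon measure on $E\times E'$ invariant under translation by $E$ is the product of Lebesgue measure on $E$ with a Radon measure on $E'$.

\smallskip
\emph{Step 1: sets that are not generators.} Let $A\in\D$ not be a generator, and choose $\gamma\notin A$ with $A\cup\{\gamma\}\in\D$. Regard $p^{A\cup\{\gamma\}}$ as a table with rows $\I_A$ and columns $\I_\gamma$. It is nondegenerate. Its row conditionals are functions of $p^{|A}$, and its column conditionals are functions of $p^{|\{\gamma\}}$. By Lemma \ref{twoway}, $p^A$ and $p^{\{\gamma\}}$ are Dirichlet with the same total.

Applied to the edges of $G$, this shows that the total has one value $\alpha_l$ throughout each component $V_l$ with at least two vertices. For an isolated vertex put $\alpha_l=0$. If $D\in\D$ is not a generator, let $s_D$ be the restriction to $\I_D^*$ of the Dirichlet parameter of $p^D$. For a generator $C$ put $s_C=0$. Define $w$ by (\ref{w}) and put $\lambda=w^{-1}\pi$.

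Dirichlet parameters are consistent under marginalization, so Lemma \ref{factor}(ii) applies. Thus $\lambda$ is invariant under translation by $\Theta_A$ for every $A\in\D$ that is not a generator.

\smallskip
\emph{Step 2: $\lambda$ is a product over the blocks.} Fix a generator $C\subseteq V_l$. Use the coordinates $(\eta,\zeta)$ attached to $C$, and write $f=f^C$. By (a) and Lemma \ref{factor}(i), $\lambda=\mu(d\eta)\otimes\kappa(d\zeta)$. By Step 1, $\mu$ is invariant under $\Theta_A$ for all $A\subsetneq C$. Therefore
\begin{equation}\label{mu}
\mu(d\eta)=\nu_C(d\eta_C)\prod_{\emptyset\ne D\subsetneq C}d\eta_D
\end{equation}
for some Radon measure $\nu_C$. Let $\Gamma_0$ be the connected component of $0$ in the closed group $\Gamma(\mu)$. It is a linear subspace of $\Theta_C$ containing every $\Theta_A$ with $A\subsetneq C$.

Let $h\in\R^d$ have entries $-1$ in the main-effect blocks of the variables in $V_l\setminus C$, and $0$ elsewhere. None of these singletons is a generator, so $\lambda$ is invariant under translation by $th$ for every real $t$. In the present coordinates this translation is
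\[
(\eta,\zeta)\mapsto\big(\eta+f(\zeta+th)-f(\zeta),\ \zeta+th\big).
\]
Lemma \ref{measure}(ii) and continuity in $t$ give
\begin{equation}\label{path}
f(\zeta+th)-f(\zeta)\in\Gamma_0\qquad(t\in\R,\ \zeta\in\operatorname{supp}\kappa).
\end{equation}
As $t\to\infty$, the only terms of $Z(i_C;\zeta+th)$ that survive are those with $i_{V_l\setminus C}=0$. Their sum is positive and does not depend on $i_C$. Hence
\begin{equation}\label{limit}
\lim_{t\to\infty}f(\zeta+th)=0\qquad\text{for every }\zeta .
\end{equation}
It follows that $f(\zeta)\in\Gamma_0$ on the support of $\kappa$. Returning to $\xi=\eta-f(\zeta)$, we obtain
\[
\lambda=\mu(d\xi)\otimes\chi(-f(\zeta))\,\kappa(d\zeta).
\]
So $\lambda$ is the product of $\nu_C(d\theta_C)$ with a measure on the other blocks. This holds for each generator. By Step 1 it also holds for each remaining block, with Lebesgue measure as the factor. Evaluating $\lambda$ on products of bounded sets, one block at a time, we conclude that
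\begin{equation}\label{product}
\lambda(d\theta)\ \propto\prod_{C\text{ a generator}}\nu_C(d\theta_C)\prod_{D\text{ not a generator}}d\theta_D .
\end{equation}

\smallskip
\emph{Step 3: enclosed generators.} Keep the notation of Step 2 and suppose that $C$ is enclosed. We show that $\Gamma_0=\Theta_C$. Let $\ell$ be a linear form on $\Theta_C$ that vanishes on $\Gamma_0$, and put
\[
\varphi(\zeta)=\frac{d}{dt}\,\ell\big(f(\zeta+th)\big)\Big|_{t=0}.
\]
By (\ref{Z}), $\varphi$ is a rational function, with positive denominator, of the variables $e^{\theta_D(i_D)}$ with $D\subseteq V_l$ and $D\not\subseteq C$. By (\ref{path}), it vanishes on the support of $\kappa$. By (\ref{product}), this support is the product of the supports of the factors indexed by $D\not\subseteq C$.

Every generator $C'\subseteq V_l$ has at least two elements. By (\ref{mu}) for $C'$, the support of $\nu_{C'}$ is that of the law of $[\log p^{C'}]_{C'}$. The exponentials of the entries of this vector are ratios of monomials in $p^{C'}$, and they range over all positive vectors as $p^{C'}$ ranges over the open simplex. By nondegeneracy, no nonzero polynomial vanishes on $\exp(\operatorname{supp}\nu_{C'})$. In other words, this set is Zariski dense. The same is plainly true of the Lebesgue factors.

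A product of Zariski dense sets is Zariski dense. Hence $\varphi$ vanishes identically, and $\ell(f(\zeta+th))$ is constant in $t$ for every $\zeta$. By (\ref{limit}), $\ell\circ f=0$. Now $\ell$ vanishes on each $\Theta_A$ with $A\subsetneq C$, so it depends only on the block $C$. Lemma \ref{dichotomy}(ii) gives $\ell=0$.

Thus $\Gamma(\mu)=\Theta_C$. By Lemma \ref{measure}(i), $\nu_C(d\theta_C)\propto e^{\langle v_C,\theta_C\rangle}d\theta_C$ for some $v_C$. Replacing $s_C$ by $v_C$ for each enclosed $C$ turns (\ref{product}) into (\ref{form}).
\end{proof}

\begin{remark}
The measures $\nu_C$ allow any laws for the exposed blocks. Under a conjugate prior the blocks $\theta_C$, $C\in\X$, are independent, since $\theta_C$ is a function of $p^C$ and the others are functions of $p^{|C}$. Their densities $g_C$ are positive and continuous, because $\log w$ is Lipschitz. Given any laws $P_C$, the choice $\nu_C=g_C^{-1}P_C$ in (\ref{form}) gives a strong hyper Markov prior under which $\theta_C$ has law $P_C$. For two variables this construction is in Byrne and Dawid (2014).
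\end{remark}

\begin{remark}
Nondegeneracy cannot be omitted for any model whose graph has an edge. Let $p(i)=\prod_\gamma p^{\{\gamma\}}(i_\gamma)$, where the factors are independent and have discrete laws with infinite support. Then (a), (b) and (c) hold. But (d) fails, because under (\ref{form}) the main effect of a nonisolated vertex has a density. In the $2\times2$ table, the single relation $p_{00}p_{11}=p_{01}p_{10}$ is thus enough to destroy the conclusion.
\end{remark}

\subsection{Characterizations of the conjugate prior}

\begin{cor}\label{rigid}
The nondegenerate strong hyper Markov priors are exactly the conjugate priors if and only if $G$ is connected and no generator is exposed. For a graphical model, this means that $G$ is connected and has no complete prime component.
\end{cor}

\begin{proof}
If $k=1$ and $\X=\emptyset$, then (\ref{form}) is (\ref{DY}).

If $k>1$, take a product of conjugate priors on the components with unequal $\alpha_l$. It has the form (\ref{form}). It is not conjugate, because the functions $\log p^{V_l}(0)$ depend on disjoint sets of coordinates and none is affine.

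If $C$ is exposed, multiply a conjugate density by $2+\sin\theta_C(j)$ for some $j\in\I_C^*$, and normalize. The result has the form (\ref{form}). The logarithm of a ratio of two conjugate densities is convex or concave on $\R^d$, so it cannot be bounded and nonconstant. Hence this prior is not conjugate.

Both examples have densities, so they are nondegenerate. The last sentence of the statement follows from \S\ref{examples}.
\end{proof}

For the other connected models, one local independence for each exposed generator is enough.

\begin{cor}\label{local}
Let $G$ be connected and $|V|\geq2$. A prior is conjugate if and only if it is nondegenerate, is strong hyper Markov, and has the following property. Each exposed generator $C$ can be partitioned into nonempty sets $A$ and $B$ such that the conditional distributions of $X_B$ given $X_A=i_A$, $i_A\in\I_A$, are mutually independent.
\end{cor}

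\begin{proof}
A conjugate prior has these properties by Theorem \ref{main} and Proposition \ref{marginals}, since the row conditionals of a Dirichlet table are independent.

Conversely, the prior has the form (\ref{form}), and we must show that each $\nu_C$ has an exponential density. The log-linear parameter $\eta$ of $p^C$ has a law proportional to $w_C(\eta)\mu(d\eta)$, with $\mu$ as in (\ref{mu}). By M\"obius inversion, there is a real table $a$ on $\I_C$ such that
\[
w_C=\prod_{i_C}p^C(i_C)^{a(i_C)}=\prod_{i_A}p^A(i_A)^{a^A(i_A)}\ \prod_{i_A}\prod_{i_B}p(i_B\mid i_A)^{a(i_A,i_B)} .
\]
Let $y(i_A)\in\Theta_B$ be the log-linear parameter of $p(\cdot\mid i_A)$. The family $y=(y(i_A))$ is an invertible linear function of $(\eta_D,\ D\not\subseteq A)$. Let $\kappa$ be the image under this function of $\nu_C(d\eta_C)\prod d\eta_D$, the product being over $D\subsetneq C$ with $D\not\subseteq A$.

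Apply Lemma \ref{shear} to the subset $A$ in the saturated model on $C$, and integrate out $p^A$. The law of $y$ is then $\kappa$ times a product of continuous positive functions of the separate $y(i_A)$. By the assumed independence, $\kappa=\bigotimes_{i_A}\kappa_{i_A}$.

Adding $u\in\Theta_B$ to $\eta$ adds $u$ to every $y(i_A)$. It leaves $\eta_C$ unchanged, so it preserves $\kappa$. By Lemma \ref{measure}(ii) with constant $g$, we get $\Gamma(\kappa_{i_A})=\Theta_B$. So each $\kappa_{i_A}$ has an exponential density, and hence so do $\kappa$ and $\nu_C$.
\end{proof}

\section{Conclusion}

For every hierarchical log-linear model, the conjugate prior induces the density (\ref{globaldensity}) on a set of cell probabilities that parametrizes the whole model. The free cells used in earlier work do so exactly under the condition of Corollary \ref{baseline}. Otherwise their density has two terms.

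The strong hyper Markov property is usually offered as a convenience of the conjugate prior. Theorem \ref{main} shows that it nearly determines that prior. The only further freedom is a separate $\alpha$ for each connected component and an arbitrary law for the highest-order interaction of each exposed generator. On a cycle of length at least four, or a grid, a nondegenerate prior that predicts each vertex and each edge from its own counts must be conjugate. We have not classified the degenerate strong hyper Markov priors.

\section{References}

{\parindent=0pt\parskip=2mm

Asmussen, S. and Edwards, D. (1983). Collapsibility and response variables in contingency tables. {\it Biometrika}, {\bf 70}, 567--578.

Byrne, S.P.J. and Dawid, A.P. (2014). Retrospective-prospective symmetry in the likelihood and Bayesian analysis of case-control studies. {\it Biometrika}, {\bf 101}, 189--204.

Cai, M., Recke, C.O. and Yahl, T. (2023). Completions to discrete probability distributions in log-linear models. arXiv:2312.15154.

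Dawid, A.P. and Lauritzen, S.L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. {\it Ann. Statist.}, {\bf 21}, 1272--1317.

Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. {\it Ann. Statist.}, {\bf 7}, 269--281.

Geiger, D. and Heckerman, D. (1995). A characterization of the Dirichlet distribution with application to learning Bayesian networks. {\it Proc. 11th Conference on Uncertainty in Artificial Intelligence}. arXiv:1302.4949.

Geiger, D. and Heckerman, D. (1997). A characterization of the Dirichlet distribution through global and local parameter independence. {\it Ann. Statist.}, {\bf 25}, 1344--1369.

Leimer, H.-G. (1993). Optimal decomposition by clique separators. {\it Discrete Math.}, {\bf 113}, 99--123.

Liu, J. and Massam, H. (2006). The conjugate prior for discrete hierarchical log-linear models. arXiv:math/0609100.

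Massam, H., Liu, J. and Dobra, A. (2009). A conjugate prior for discrete hierarchical log-linear models. {\it Ann. Statist.}, {\bf 37}, 3431--3467.

Massam, H. and Weso{\l}owski, J. (2016). A new prior for discrete DAG models with a restricted set of directions. {\it Ann. Statist.}, {\bf 44}, 1010--1037.

Rusakov, D. and Geiger, D. (2001). On parameter priors for discrete DAG models. {\it Proc. 8th International Workshop on Artificial Intelligence and Statistics}, PMLR {\bf R3}, 259--264.

Sinkhorn, R. (1967). Diagonal equivalence to matrices with prescribed row and column sums. {\it Amer. Math. Monthly}, {\bf 74}, 402--405.

Zabell, S.L. (1982). W. E. Johnson's ``sufficientness'' postulate. {\it Ann. Statist.}, {\bf 10}, 1091--1099.
\par}

\section{Appendix}

\subsection{Proof of Lemma \ref{dichotomy}}

(i) If $f_C^A\neq0$, Lemma \ref{shear} gives a component $B$ of $V\setminus A$ with $C\subseteq\partial B\in\D$. Since $C$ is maximal, $\partial B=C$. Then $B$ is also a component of $V\setminus C$, so $C$ is enclosed.

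(ii) Let $B$ be a component of $V\setminus C$ with $\partial B=C$, and fix $j\in\I_C^*$. Let $H(i)$ be the number of the following conditions that the cell $i$ violates:
\begin{itemize}
\item $i_\beta=0$, for each $\beta\notin B\cup C$;
\item $i_\beta\in\{0,1\}$, for each $\beta\in B$;
\item $i_\beta=i_{\beta'}$, for each edge $\{\beta,\beta'\}\subseteq B$;
\item $i_\beta\neq1$ or $i_\gamma=j_\gamma$, for each edge with $\beta\in B$ and $\gamma\in C$.
\end{itemize}
Each condition involves one vertex or one edge, so $H\in\cL$. Moreover $H(i_C,0)=0$, so $[H]_D=0$ for all $D\subseteq C$. Thus $\zeta_t=(-t[H]_D,\ D\not\subseteq C)$ satisfies
\[
Z(i_C;\zeta_t)=\sum_{i_{V\setminus C}}e^{-tH(i)}.
\]
The set $B$ is connected and adjacent to every vertex of $C$. So the only zero of $H$ besides the cells $(i_C,0)$ is the cell equal to $j$ on $C$, to $1$ on $B$ and to $0$ elsewhere. As $t\to\infty$, therefore, $\log Z(i_C;\zeta_t)\to(\log2)\,1\{i_C=j\}$. Hence $f_C^C(\zeta_t)$ tends to $\log2$ times the $j$th unit vector. The span of the vectors $f_C^C(\zeta)$ is closed, so it contains every unit vector. \qed

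\subsection{Proof of Lemma \ref{twoway}}

Let the table have $d_1$ rows and $d_2$ columns, and put $m=(d_1-1)(d_2-1)$. The vector of odds ratios
\[
\psi=\Big(\frac{p_{ij}p_{11}}{p_{i1}p_{1j}},\ i,j\geq2\Big)\in(0,\infty)^m
\]
is a function of the row conditionals, and also of the column conditionals. A positive matrix can be brought, by rescaling its rows and columns, to exactly one table with prescribed positive margins of equal total (Sinkhorn, 1967). So $p\mapsto(r,c,\psi)$ is a continuous bijection onto the product of two open simplices and $(0,\infty)^m$. By invariance of domain it is a homeomorphism.

Step 1 uses the observation of Byrne and Dawid (2014, Theorem 4) that reweighting by a function of $\psi$ preserves both independences and both marginal laws. Step 4 is the classical P\'olya urn argument, as in Zabell (1982).

\smallskip
\emph{Step 1: a matrix identity.} Let $n\geq0$ be a real table with row sums $a$ and column sums $b$. Let $B$ be a Borel set with $P(\psi\in B)>0$. Reweight the law of $p$ by $p^n1_B(\psi)$, normalize, and write $\E_{n,B}$ for the resulting expectation.

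The weight is $r^a$ times a function of the row conditionals. So $r$ remains independent of them, and its new law is its old law reweighted by $r^a$, whatever $B$ is. The same holds for the columns. With $\delta_k$ the $k$th unit vector, put
\[
\rho_i(a)=\frac{\E\,r^{a+\delta_i}}{\E\,r^a},\qquad
\sigma_j(b)=\frac{\E\,c^{b+\delta_j}}{\E\,c^b},\qquad
R_{ik}=\rho_i(a+\delta_k),\qquad T_{jl}=\sigma_j(b+\delta_l).
\]
The mean table $M=M(n,B)=\E_{n,B}\,p$ has margins $\rho(a)$ and $\sigma(b)$. By independence,
\[
\E_{n,B}[r_ip_{kj}]=\E_{n,B}[r_ir_k]\ \E_{n,B}[p_{kj}/r_k]=R_{ik}M_{kj},
\]
and similarly $\E_{n,B}[c_jp_{il}]=T_{jl}M_{il}$. Summing the first identity over $k$, or the second over $l$, gives $\E_{n,B}[r_ic_j]$. Hence
\begin{equation}\label{intertwine}
R\,M(n,B)=M(n,B)\,T^t ,
\end{equation}
where $R$ and $T$ do not depend on $B$.

\smallskip
\emph{Step 2: there are enough mean tables.} We find sets $B_0,\ldots,B_m$ and a nonempty open set of positive tables $n$ on which $M(n,B_0),\ldots,M(n,B_m)$ are affinely independent.

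Choose positive vectors $r^0$ and $c^0$ in the supports of the laws of $r$ and $c$. Let $\hat p(\psi)$ be the table with margins $r^0,c^0$ and odds ratios $\psi$. The real tables with these margins form an affine space of dimension $m$.

Suppose that $\hat p$ mapped the support of the law of $\psi$ into a hyperplane of this space. On that hyperplane the $m$ odds ratios are rational functions of $m-1$ coordinates, so they are algebraically dependent. There would then be a nonzero polynomial $g$ with $g(\psi)=0$ almost surely. After clearing denominators, this contradicts nondegeneracy. So the support contains points $\psi_0,\ldots,\psi_m$ whose images under $\hat p$ are affinely independent.

Take $\varepsilon>0$ so small that affine independence survives moving each image by $2\varepsilon$. Take neighbourhoods $O$ of $(r^0,c^0)$ and $B_t$ of $\psi_t$ such that $(r,c,\psi)\in O\times B_t$ implies $\|p-\hat p(\psi_t)\|<\varepsilon$. Put $n_{ij}=Nr_i^0c_j^0$, so that $a=Nr^0$ and $b=Nc^0$.

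The function $\sum_ir_i^0\log r_i$ has its maximum at $r^0$, and stays away from its maximum value outside any neighbourhood of $r^0$. Since $r^0$ is in the support, the law of $r$ reweighted by $r^{Nr^0}$ tends to the point mass at $r^0$ as $N\to\infty$. The same holds for $c$. By Step 1, the event $(r,c)\in O$ has probability tending to one under each of the $m+1$ reweighted laws. For large $N$ we thus have $\|M(n,B_t)-\hat p(\psi_t)\|<2\varepsilon$ for all $t$. By continuity this persists in a neighbourhood of $n$.

\smallskip
\emph{Step 3: the updating rule is linear.} For $n$ in that neighbourhood, the differences $M(n,B_t)-M(n,B_0)$ span the $m$-dimensional space of tables with zero margins. So (\ref{intertwine}) holds with $M$ replaced by $xy^t$, for any vectors $x$ and $y$ with zero sum:
\[
(Rx)y^t=x(Ty)^t .
\]
Hence there is a single number $\tau$ with $Rx=\tau x$ and $Ty=\tau y$ for all such $x$ and $y$.

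Taking $x=\delta_k-\delta_{k'}$ shows that $\rho(a+\delta_k)-\tau\delta_k$ does not depend on $k$. Average this vector with weights $\rho_k(a)$, and use $\sum_k\rho_k(a)\rho(a+\delta_k)=\rho(a)$. Doing the same for the columns, we obtain
\begin{equation}\label{urn}
\rho(a+\delta_k)=\tau\delta_k+(1-\tau)\rho(a),\qquad
\sigma(b+\delta_l)=\tau\delta_l+(1-\tau)\sigma(b),
\end{equation}
with
\begin{equation}\label{tau}
\tau=\rho_1(a+\delta_1)-\rho_1(a+\delta_2)=\sigma_1(b+\delta_1)-\sigma_1(b+\delta_2).
\end{equation}
The functions $\E\,r^a$ and $\E\,c^b$ are Laplace transforms. They are positive, analytic on the open orthant, and continuous on its closure. So the identities (\ref{urn}) and (\ref{tau}) extend from an open set to all $n\geq0$.

Any nonnegative $a$ and $b$ with the same total $N$ are the margins of some $n\ge0$. By (\ref{tau}), therefore, $\tau=\tau_N$ depends only on $N$. By (\ref{urn}), the variance of $r_1$ under the reweighted law is $\tau_N\rho_1(a)(1-\rho_1(a))$. Since $0<r_1<1$ and $r_1$ is not almost surely constant, $0<\tau_N<1$.

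\smallskip
\emph{Step 4: the moments.} Compute $\rho(a+\delta_1+\delta_2)$ from (\ref{urn}) in the two possible orders. This gives $\tau_{N+1}=(1-\tau_{N+1})\tau_N$, that is, $1/\tau_{N+1}=1/\tau_N+1$. Put $\alpha=1/\tau_0-1>0$. Then $\tau_N=1/(\alpha+N+1)$ for every integer $N\ge0$. By induction, for integer vectors $a$ and $b$ with total $N$,
\[
\rho(a)=\frac{\alpha\rho(0)+a}{\alpha+N},\qquad \sigma(b)=\frac{\alpha\sigma(0)+b}{\alpha+N}.
\]
Thus $r$ and $c$ have the moments of the Dirichlet laws with parameters $\alpha\rho(0)$ and $\alpha\sigma(0)$. Being bounded, they have these laws. Both totals equal $\alpha$. \qed

\subsection{Proof of Lemma \ref{measure}}

For a continuous $\phi$ with compact support in $E$, the function $L_\phi(u)=\int\phi(x+u)\,\mu(dx)$ is continuous. Fix $\phi_0$ with $L_{\phi_0}(0)=1$. Then $u\in\Gamma(\mu)$ if and only if
\begin{equation}\label{gamma}
L_\phi(u)=L_\phi(0)L_{\phi_0}(u)\qquad\text{for all }\phi,
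\end{equation}
and in that case $\chi(u)=L_{\phi_0}(u)$.

(i) The set $\Gamma(\mu)$ is a group and $\chi$ is multiplicative on it. By (\ref{gamma}), the group is closed and $\chi$ is continuous. If $\Gamma(\mu)=E$, then $\chi(u)=e^{-\langle v,u\rangle}$ for some $v$. The measure $e^{-\langle v,x\rangle}\mu(dx)$ is then translation invariant, so it is a multiple of Lebesgue measure.

(ii) Let $\omega$ be continuous with compact support in $E'$. Applying the invariance to the function $\phi(x)\omega(y-h)$ gives
\[
\int L_\phi(g(y))\,\omega(y)\,\kappa(dy)=L_\phi(0)\int\omega(y-h)\,\kappa(dy).
\]
Subtract $L_\phi(0)$ times the same identity for $\phi_0$. The continuous function $L_\phi(g(y))-L_\phi(0)L_{\phi_0}(g(y))$ then has integral zero against every $\omega\kappa$. So it vanishes on the support of $\kappa$, and (\ref{gamma}) holds at $u=g(y)$ for every $y$ in that support. \qed

\end{document}
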